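\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newcommand{\dt}{\Delta\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Short Proof of the Error Bound for Higher Order Decompositions of Ordered Operator Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wiebe, Berry, H\o yer and Sanders that bounds the number of exponentials in a Lie-Trotter-Suzuki decomposition of an ordered operator exponential. Although the operators have only $2k$ derivatives, we realize the error of one step as a value of an entire function with a zero of order at least $2k+1$ at the origin. The error bound then follows from the maximum modulus principle. The proof also removes one hypothesis from the theorem and a factor of $k$ from its bound.
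\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The ordered exponential of a matrix-valued function $H=\sum_{j=1}^m H_j$ is the solution of
\begin{equation}\label{eq:ode}
\partial_\lambda U(\lambda,\mu)=H(\lambda)U(\lambda,\mu),\qquad U(\mu,\mu)=\openone .
\end{equation}
When the individual terms are easy to exponentiate, one approximates $U(\mu+\dt,\mu)$ by a \emph{decomposition}
\begin{equation}\label{eq:decomp}
\tilde U=\prod_{i=1}^N e^{H_{j_i}(u_i)\dt_i},
\end{equation}
whose cost is the number $N$ of factors. In this paper the first factor of a product stands on the right, and $\|\cdot\|$ is the operator 2-norm.

Suzuki constructed decompositions of every even order $2k$ \cite{suzuki90,suzuki91,suzuki93}. Wiebe, Berry, H\o yer and Sanders \cite{wbhs} proved an explicit bound on the $N$ that these need to reach error $\epsilon$, assuming only $2k$ derivatives of the $H_j$. Their proof follows Taylor expansions through Suzuki's recursion while keeping track of differentiability. It then bounds the remainder of $U$ through a recursion for its derivatives, and the remainder of the product through a chain of majorant series.

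Here we replace these estimates with one observation. Split $H_j=T_j+R_j$ into its Taylor polynomial of degree $2k-1$ and the remainder, and for complex $z$ consider
\begin{equation*}
zT_j(zu)+z^{2k+1}R_j(u).
\end{equation*}
At $z=1$ this is $H_j(u)$. Up to order $z^{2k}$ it is a rescaled polynomial, so the order of Suzuki's formula is needed only for polynomials, where differentiability is not an issue. It is also a polynomial in $z$, however rough $R_j$ may be, so the error of the formula is an entire function of $z$. By the maximum modulus principle it is then enough to bound the norms of the exact and approximate evolutions separately on one circle.

Sections \ref{sec:trotter} and \ref{sec:suzuki} discuss earlier work and define the formulae, and Sec.~\ref{sec:main} states the main theorem. Its proof occupies Secs.~\ref{sec:order} and \ref{sec:error}, which treat the order and the size of the error respectively. Section \ref{sec:linear} records the resulting cost for long intervals.

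\section{Trotter Formulae and Earlier Error Bounds}\label{sec:trotter}

A formula of order $2k$ has error $O(h^{2k+1})$ on a short interval of length $h$. On a long interval it is applied $r$ times with $h=\dt/r$, and the errors essentially add if $U$ is a contraction. The difficulty is to find the constant in the error of one step.

For constant Hamiltonians, explicit constants were given by Berry \emph{et al.}\ \cite{bacs} and improved by Papageorgiou and Zhang \cite{pz}. For $\lambda$-dependent operators, the work after Ref.~\cite{wbhs} has mostly pursued other goals. Childs and Su \cite{childssu} analyze local errors for infinitely differentiable lattice Hamiltonians. Watkins \emph{et al.}\ \cite{watkins} and Cao, Jin and Liu \cite{cao} remove the $\lambda$-dependence by adding a clock. Mizuta, Ikeda and Fujii \cite{mizuta} obtain commutator bounds through Floquet theory on an infinite-dimensional space, assuming $2k+2$ continuous derivatives for order $2k$.

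Several ingredients of our proof are known. Raising the order by symmetry and cancellation is the argument of Suzuki \cite{suzuki90,suzuki91} and Yoshida \cite{yoshida}; see also Chap.~II of Ref.~\cite{hlw}. Turning an order condition into an error bound by the maximum principle is familiar from the backward error analysis of analytic differential equations (Chap.~IX of Ref.~\cite{hlw}), and has been applied to product formulae, for example in Ref.~\cite{murota}. Counting $H_j^{(\ell)}$ at order $\ell+1$, and the Taylor remainder at order $2k+1$, is already present in the scalar majorants of Ref.~\cite{wbhs}. Our contribution is to build this counting into the operators themselves, which makes the complex-analytic argument available for non-analytic $H_j$. We know of no earlier source for this step.

\section{Suzuki Decompositions}\label{sec:suzuki}

We use the same formulae as Ref.~\cite{wbhs}. They are defined for both $x\ge y$ and $x\le y$.

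\begin{definition}\label{def:lts}
The Lie-Trotter-Suzuki product formulae for the set $\{H_j\}$ are given by
\begin{align}
U_1(x,y)&=e^{A_m}\cdots e^{A_1}e^{A_1}\cdots e^{A_m},
& A_j&=\frac{x-y}{2}\,H_j\!\left(\frac{x+y}{2}\right),\label{eq:base}\\
U_{p+1}(x,y)&=\prod_{i=1}^{5}U_p(y_i,y_{i-1}),
& y_i&=y+\theta_i(x-y),\label{eq:rec}
\end{align}
where $(\theta_0,\dots,\theta_5)=(0,\,s_p,\,2s_p,\,1-2s_p,\,1-s_p,\,1)$ and $s_p=(4-4^{1/(2p+1)})^{-1}$.
\end{definition}

Thus $U_k$ is a product of $2m5^{k-1}$ exponentials. Each $U_p$ is \emph{symmetric}, meaning that $U_p(y,x)U_p(x,y)=\openone$. For $p=1$ this holds because \eqref{eq:base} is a palindrome. It passes from $p$ to $p+1$ because $\theta_{5-i}=1-\theta_i$, so exchanging $x$ and $y$ lists the same nodes in reverse.

Bernoulli's inequality gives $1\le4^{1/(2p+1)}\le 1+3/(2p+1)$, and hence
\begin{equation}\label{eq:sp}
\frac13\le s_p\le\frac13+\frac1{6p}\le\frac12 .
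\end{equation}
In particular every $\theta_i$ lies in $[0,1]$, so $U_k(x,y)$ evaluates the $H_j$ only between $y$ and $x$.

\section{Sufficiency Criterion and Main Theorem}\label{sec:main}

The following smoothness condition is that of Ref.~\cite{wbhs}.

\begin{definition}\label{def:smooth}
The set $\{H_j\}$ is $\Lambda$-$2k$-smooth on an interval if each $H_j$ is $2k$ times differentiable there, and $\sum_{j=1}^m\|H_j^{(\ell)}(u)\|\le\Lambda^{\ell+1}$ for all $u$ in the interval and all $\ell=0,\dots,2k$.
\end{definition}

We assume that $\Lambda\dt>0$, since otherwise $U=\openone$ and the empty product is exact.

\begin{theorem}\label{thm:main}
Let $\{H_j\}$ be $\Lambda$-$2k$-smooth on $[\mu,\mu+\dt]$, let $\|U(x,y)\|\le1$ for all $x>y$ in this interval, and let $0<\epsilon\le1$. Then for every integer
\begin{equation}\label{eq:r}
r\ge 5\Lambda\dt\left(\frac53\right)^{k}\left(\frac{\Lambda\dt}{\epsilon}\right)^{1/2k},
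\end{equation}
the decomposition $\tilde U=\prod_{q=1}^rU_k\big(\mu+q\dt/r,\,\mu+(q-1)\dt/r\big)$ satisfies $\|\tilde U-U(\mu+\dt,\mu)\|\le\epsilon$. In particular, error at most $\epsilon$ is achieved with
\begin{equation}\label{eq:N}
N\le 2m5^{k-1}\left\lceil 5\Lambda\dt\left(\frac53\right)^{k}\left(\frac{\Lambda\dt}{\epsilon}\right)^{1/2k}\right\rceil .
\end{equation}
\end{theorem}

Theorem 1 of Ref.~\cite{wbhs} is the bound \eqref{eq:N} with $5k\Lambda\dt$ in place of $5\Lambda\dt$, under the further hypothesis $\epsilon\le(9/10)(5/3)^k\Lambda\dt$. It is therefore contained in Theorem \ref{thm:main}. For constant Hamiltonians, a bound without the factor $k$ was obtained in Ref.~\cite{pz}.

\section{Decomposing Ordered Exponentials of Polynomials}\label{sec:order}

In this section the $H_j$ are polynomials. Then $U(x,y)=U(x,0)U(y,0)^{-1}$ and $U_p(x,y)$ are infinitely differentiable on $\mathbb R^2$, and $U(x,w)U(w,y)=U(x,y)$ for all real $x,w,y$. We obtain Suzuki's order condition by applying one identity to two paths.

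\begin{theorem}\label{thm:order}
If the $H_j$ are polynomials, then $U_k(y+t,y)-U(y+t,y)=O(t^{2k+1})$ as $t\to0$, for every real $y$.
\end{theorem}

\begin{proof}
Call $U_p$ \emph{$n$-accurate}, for $n\ge1$, if $U_p(y+t,y)-U(y+t,y)=O(t^n)$ for every $y$. In that case Taylor's theorem with integral remainder gives
\begin{equation}\label{eq:C}
U_p(x,y)=U(x,y)+(x-y)^nC(x,y)
\end{equation}
with $C$ infinitely differentiable. Fix real numbers $a_0=0,a_1,\dots,a_q$ and put $y_i=y+a_it$. Since $U(y_i,y_{i-1})=\openone+O(t)$ and $C(y_i,y_{i-1})=C(y,y)+O(t)$, multiplying copies of \eqref{eq:C} gives
\begin{equation}\label{eq:path}
\prod_{i=1}^qU_p(y_i,y_{i-1})=U(y_q,y)+t^nC(y,y)\sum_{i=1}^q(a_i-a_{i-1})^n+O(t^{n+1}).
\end{equation}

Suppose that $U_p$ is $2p$-accurate. Apply \eqref{eq:path} with $n=2p$ to the path $(0,1,0)$. By symmetry it reads $\openone=\openone+2t^{2p}C(y,y)+O(t^{2p+1})$. Hence $C(y,y)=0$ for every $y$, and $U_p$ is $(2p+1)$-accurate.

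Now apply \eqref{eq:path} with $n=2p+1$, and the corresponding $C$, to the path $(\theta_0,\dots,\theta_5)$. The left side is $U_{p+1}(y+t,y)$. The sum is $4s_p^{\,n}+(1-4s_p)^n$, which vanishes because $n$ is odd and $4s_p-1=4^{1/n}s_p$. Hence $U_{p+1}$ is $(2p+2)$-accurate.

Finally, $U_1$ is $2$-accurate, because $U_1(y+t,y)$ and $U(y+t,y)$ both equal $\openone+tH(y)+O(t^2)$. By induction $U_k$ is $2k$-accurate, and therefore $(2k+1)$-accurate.
\end{proof}

\section{Error Bounds for Decomposition}\label{sec:error}

We first bound the error of one step and then add up the steps. Throughout this section $B=(5/3)^{k-1}$.

\begin{theorem}\label{thm:step}
If $\{H_j\}$ is $\Lambda$-$2k$-smooth on $[y,y+h]$ and $0<B\Lambda h\le1$, then
\begin{equation}
\|U_k(y+h,y)-U(y+h,y)\|\le2\cdot16^k\,(B\Lambda h)^{2k+1}.
\end{equation}
\end{theorem}

Besides Theorem \ref{thm:order}, the proof needs only a crude bound on the norm of $U_k$.

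\begin{lemma}\label{lem:norm}
If $\sum_j\|H_j(u)\|\le M$ for all $u$ between $y$ and $x$, then $\|U_k(x,y)\|\le\exp\big(k(5/3)^{k-1}M|x-y|\big)$.
\end{lemma}

\begin{proof}
For $k=1$ this follows from $\|e^A\|\le e^{\|A\|}$. The five steps in \eqref{eq:rec} stay between $y$ and $x$, and their total length is $(8s_p-1)|x-y|$. By \eqref{eq:sp} we have $8s_p-1\le\frac53\cdot\frac{p+1}{p}$, so the bound for $k=p$ implies the bound for $k=p+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Translate so that $y=0$, and write $H_j=T_j+R_j$ with $T_j(u)=\sum_{\ell=0}^{2k-1}H_j^{(\ell)}(0)u^\ell/\ell!$. For $0\le u\le h$,
\begin{equation}\label{eq:rem}
\sum_j\|R_j(u)\|\le\Lambda^{2k+1}\frac{h^{2k}}{(2k)!}.
\end{equation}
To see this, choose unit vectors with $\langle\phi_j|R_j(u)|\psi_j\rangle=\|R_j(u)\|$, and apply Taylor's theorem with Lagrange's remainder to the real function $v\mapsto\operatorname{Re}\sum_j\langle\phi_j|H_j(v)|\psi_j\rangle$. This does not require continuity of $H_j^{(2k)}$.

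For $z\in\mathbb C$ and $0\le u\le h$ define
\begin{equation}\label{eq:deform}
H_j^z(u)=zT_j(zu)+z^{2k+1}R_j(u).
\end{equation}
Let $U^z$ and $U_k^z$ be the ordered exponential and the product formula for the set $\{H_j^z\}$, and put
\begin{equation}
F(z)=U_k^z(h,0)-U^z(h,0).
\end{equation}
The quantity to be bounded is $\|F(1)\|$. We establish three properties of $F$.

\emph{$F$ is entire.} The operator $U_k^z(h,0)$ is a product of exponentials of polynomials in $z$. With $H^z=\sum_jH_j^z$, the Dyson series is
\begin{equation}\label{eq:dyson}
U^z(h,0)=\sum_{n=0}^\infty\ \int_{0\le u_1\le\dots\le u_n\le h}H^z(u_n)\cdots H^z(u_1)\,\mathrm du_1\cdots\mathrm du_n .
\end{equation}
Its $n$th term is a polynomial in $z$, with norm at most $(Mh)^n/n!$ whenever $\|H^z(u)\|\le M$ on $[0,h]$. The series therefore converges uniformly on every disc.

\emph{$F$ is divisible by $z^{2k+1}$.} In the exponential series and in \eqref{eq:dyson}, every term containing an $R_j$ carries a factor $z^{2k+1}$. We may thus delete the $R_j$ from \eqref{eq:deform} without changing the coefficients of $z^0,\dots,z^{2k}$ in $F$. After this deletion, and for $z>0$, the substitution $v=zu$ in \eqref{eq:ode}, \eqref{eq:base} and \eqref{eq:rec} identifies $F(z)$ with the error of $U_k$ for the polynomials $\{T_j\}$ on the interval $[0,zh]$. This is $O(z^{2k+1})$ by Theorem \ref{thm:order}, so those coefficients vanish.

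\emph{$\|F(z)\|\le2\cdot16^k$ on the circle $|z|=\rho$, where $\rho=1/(B\Lambda h)\ge1$.} On this circle, Definition \ref{def:smooth} and \eqref{eq:rem} give
\begin{equation}
\sum_j\|H_j^z(u)\|\le\sum_{\ell=0}^{2k}(\rho\Lambda)^{\ell+1}\frac{h^\ell}{\ell!}\le\rho\Lambda\,e^{\rho\Lambda h}\le\frac{e}{Bh}.
\end{equation}
Hence $\|U_k^z(h,0)\|\le e^{ek}$ by Lemma \ref{lem:norm}, and $\|U^z(h,0)\|\le e^{e}$ by \eqref{eq:dyson}. Both are less than $16^k$.

We now apply the maximum modulus principle on the disc $|z|\le\rho$ to the entire functions $\langle\phi|F(z)|\psi\rangle/z^{2k+1}$, for unit vectors $\phi$ and $\psi$. It gives $\|F(1)\|\le2\cdot16^k\rho^{-(2k+1)}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\tau=\Lambda\dt$ and $\delta=2\cdot16^k(B\tau/r)^{2k+1}$. Since $5(5/3)^k\ge8B$, condition \eqref{eq:r} gives $4B\tau/r\le\frac12(\epsilon/\tau)^{1/2k}$. Using $B\le4^{k-1}$, we obtain
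\begin{equation}
r\delta=2B\tau\left(\frac{4B\tau}{r}\right)^{2k}\le\frac{2B\epsilon}{4^k}\le\frac\epsilon2 .
\end{equation}
In particular $\delta\le1/2$, which forces $B\tau/r\le1$. Theorem \ref{thm:step} therefore applies with $h=\dt/r$. It shows that each of the $r$ factors of $\tilde U$ is the exact evolution over its subinterval, which has norm at most $1$, plus an operator of norm at most $\delta$. Expanding the product,
\begin{equation}
\|\tilde U-U(\mu+\dt,\mu)\|\le(1+\delta)^r-1\le e^{\epsilon/2}-1\le\epsilon .
\end{equation}
Each factor contains $2m5^{k-1}$ exponentials, so the smallest admissible $r$ gives \eqref{eq:N}.
\end{proof}

\section{Almost Linear Scaling}\label{sec:linear}

As in Refs.~\cite{bacs,wbhs}, the order can be adapted to the length of the interval. Suppose that the hypotheses of Theorem \ref{thm:main} hold for all $k$ with a single $\Lambda$, and that $\tau=\Lambda\dt>1$. Then \eqref{eq:N} implies $N\le3m\tau(25/3)^k(\tau/\epsilon)^{1/2k}$. Choosing $k=\big\lceil\sqrt{\tfrac12\log_{25/3}(\tau/\epsilon)}\,\big\rceil$ gives
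\begin{equation}
N\le25\,m\,\tau\exp\sqrt{2\ln(25/3)\ln(\tau/\epsilon)} .
\end{equation}
For fixed $m$, $\Lambda$ and $\epsilon$, this grows more slowly than $\dt^{1+d}$ for every $d>0$.

\section{Conclusions}\label{sec:conc}

We have proved the main theorem of Ref.~\cite{wbhs}, for the same decomposition and the same smoothness condition, with one hypothesis fewer and with a factor of $k$ removed from the number of steps. The proof uses two properties of the product formula: its order on polynomials and the total length of its steps. Finite differentiability enters only through the Taylor estimate \eqref{eq:rem}, and no high-order coefficient of either evolution has to be computed or estimated. Because the argument takes norms of the individual $H_j$, it does not give the commutator scaling of Ref.~\cite{mizuta}.

\end{document}
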